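# Large Deviations of the $\Phi^4_3$ Measure in Infinite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barashkov, and subsequently Klose and Mayorcas, proved a small-temperature large deviation principle (LDP) for the $\Phi^4_3$ measure with positive mass on a fixed torus. We prove the LDP on $\mathbb R^3$ for every real squared mass and every external field, including the massless theory and both phases of the double well. More generally, we find the rate function along every joint limit of temperature, volume, mass and field in which the last two stay bounded. The LDP holds in a norm of regularity $-1/2$, up to a logarithm. Away from phase coexistence, the rate function is the same for all reversible states, whatever their boundary conditions. The proof uses stochastic quantisation, but requires neither uniqueness of the infinite volume measure nor decay of correlations.

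*Key words and phrases.* Euclidean quantum field theory, $\Phi^4_3$ measure, large deviations, infinite volume, phase coexistence.

*2020 Mathematics Subject Classification.* 81S20, 60F10, 60H17, 60L30.

## 1 Introduction

Let $a,b\in\mathbb R$ and $V(s)=\frac14s^4+\frac a2s^2-bs$. On the torus $\mathbb T^3_L=(\mathbb R/L\mathbb Z)^3$, the $\Phi^4_3$ measure with squared mass $a$, external field $b$ and temperature parameter $\varepsilon>0$ is formally
$$
\mu_{\varepsilon,L,a,b}\ \propto\ \exp\Big(-\frac1{\varepsilon^2}\int_{\mathbb T_L^3}\tfrac12|\nabla\phi|^2+V(\phi)\,dx\Big)\prod_x d\phi(x).\tag{1.1}
$$
A Euclidean quantum field theory is obtained by sending $L\to\infty$. We study its semi-classical limit $\varepsilon\to0$.

**Construction of the Measure.** Let $\xi$ be a space-time white noise, and let $\xi_\delta$ be its convolution with a compactly supported mollifier at parabolic scale $\delta$. The renormalised Langevin dynamics of (1.1) is the limit as $\delta\to0$ of
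$$
(\partial_t-\Delta)u_\delta=-V'(u_\delta)+(3c_1-9c_2)u_\delta+\sqrt2\,\varepsilon\,\xi_\delta,\qquad c_1=2\varepsilon^2C^{(1)}_\delta,\quad c_2=4\varepsilon^4C^{(2)}_\delta.\tag{1.2}
$$
Here $C^{(1)}_\delta=k_1\delta^{-1}+k_1'+o(1)$ and $C^{(2)}_\delta=k_2|\log\delta|+k_2'+o(1)$ are the constants of Hairer [Hai14]. We use the same constants for all $L\ge1$.

For $b=0$, the limiting process on $\mathbb T^3_L$ is global [MW17] and has a unique invariant measure [HMa18, HSc22], which is $\mu_{\varepsilon,L,a,0}$. We define $\mu_{\varepsilon,L,a,b}$ by weighting it with $\exp(\varepsilon^{-2}b\int\phi)$ and normalising. Infinite volume limit points were constructed by PDE methods in [GH21, MoW20]. Duch, Hairer, Yi and Zhao [DHYZ25] proved uniqueness of the invariant measure on $\mathbb R^3$ at weak coupling, and Peroni and Weber [PW26] extended this up to the critical temperature. For the deep double well there is a phase transition [FSS76, CGW22].

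### 1.1 Main Results and Discussion

Fix $\alpha\in(-\frac23,-\frac12)$. All measures are regarded as measures on $\mathcal X=\mathcal C^\alpha_{\rm loc}(\mathbb R^3)$. Set
$$
W=V-\min V,\qquad S_U(\phi)=\int_U\tfrac12|\nabla\phi|^2+W(\phi)\,dx .
$$
For $L<\infty$, the *action* $S^L$ equals $S_{\mathbb T^3_L}$ on $L$-periodic functions in $H^1_{\rm loc}$, and $+\infty$ elsewhere. Likewise $S=S^\infty$ equals $S_{\mathbb R^3}$ on $H^1_{\rm loc}$, and $+\infty$ elsewhere.

The polynomial $W$ has exactly one zero, unless $(a,b)$ lies on the *coexistence line* $\mathsf C=\{a<0,\ b=0\}$. There its zeros are $\pm v_0$, with $v_0=\sqrt{-a}$. Every $\phi$ with $S(\phi)<\infty$ has a value at infinity $\phi_\infty$, which is a zero of $W$; see (1.5).

We also use a stronger topology. Take an orthonormal basis $e_\lambda=2^{3j/2}e_i(2^j\cdot-k)$ of compactly supported $C^2$ wavelets. Here $\lambda=(j,k,i)$ with $j\ge0$, $k\in\mathbb Z^3$ and $0\le i\le7$, and the scaling function $i=0$ occurs only for $j=0$. Define
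$$
\phi_\lambda=2^j\langle\phi,e_\lambda\rangle,\qquad\omega_\lambda=1+j+\log(1+|k|),\qquad\|\phi\|_*=\sup_\lambda\frac{|\phi_\lambda|}{\sqrt{\omega_\lambda}},\tag{1.3}
$$
and $\mathcal B=\{\phi\in\mathcal X:\|\phi\|_*<\infty\}$. Without the denominator, (1.3) would be the norm of $\mathcal C^{-1/2}(\mathbb R^3)$. Thus $\|\cdot\|_*$ dominates the $\mathcal C^{\alpha'}$ norm with weight $(1+|x|)^{-\sigma}$ for all $\alpha'<-\frac12$ and $\sigma>0$.

We say that $(\mu_n)$ satisfies the *LDP in $\mathcal X$ with rate function $I$* if $I$ has compact sublevel sets and, for all Borel sets $A$,
$$
-\inf_{\mathring A}I\le\liminf_n\varepsilon_n^2\log\mu_n(A)\le\limsup_n\varepsilon_n^2\log\mu_n(A)\le-\inf_{\bar A}I .
$$
The *LDP in $\mathcal B$* means that $\mu_n(\mathcal B)=1$ and that the same holds for Borel subsets of $\mathcal X$ contained in $\mathcal B$, with compactness, interior and closure referring to $\|\cdot\|_*$.

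**Theorem 1.1 (LDP in all volumes).** *Let $\varepsilon_n\to0$, $1\le L_n\to L\in[1,\infty]$ and $(a_n,b_n)\to(a,b)\in\mathbb R^2$, with no relation between the speeds of convergence. Set $\mu_n=\mu_{\varepsilon_n,L_n,a_n,b_n}$.*

*(i) If $L<\infty$ or $(a,b)\notin\mathsf C$, then $(\mu_n)$ satisfies the LDP in $\mathcal X$ and in $\mathcal B$ with rate function $S^L$.*

*(ii) If $L=\infty$, $(a,b)\in\mathsf C$ and $b_nL_n^3\to\beta\in[-\infty,\infty]$, then $(\mu_n)$ satisfies the LDP in $\mathcal X$ and in $\mathcal B$ with rate function*
$$
I_\beta(\phi)=\begin{cases}S(\phi)+2v_0|\beta|,& S(\phi)<\infty\text{ and }\beta\phi_\infty<0,\\ S(\phi),&\text{otherwise.}\end{cases}\tag{1.4}
$$

Let $\mu_{\varepsilon,a,b}$ denote any weak limit point of $\mu_{\varepsilon,L,a,b}$ as $L\to\infty$. Let $\mu^\pm_{\varepsilon,a}$ denote any weak limit point of such measures as $b\to0^\pm$.

**Corollary 1.2 (LDP on $\mathbb R^3$).** *For every $(a,b)\in\mathbb R^2$, the measures $\mu_{\varepsilon,a,b}$ satisfy the LDP in $\mathcal X$ and in $\mathcal B$ as $\varepsilon\to0$, with rate function $S$. For $a<0$, so do the measures $\mu^\pm_{\varepsilon,a}$, with rate function equal to $S$ on $\{\phi_\infty=\pm v_0\}$ and $+\infty$ elsewhere.*

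To go beyond periodic boundary conditions, we use a definition in which the equation is only imposed inside a domain.

**Definition 1.3.** Let $D\subseteq\mathbb R^3$ be open. A probability measure $\mu$ on $\mathcal X$ is an *equilibrium state in $D$* with parameters $(\varepsilon,a,b)$ if there are a white noise $\xi$ on $\mathbb R\times\mathbb R^3$ and a process $u\in C([-1,2];\mathcal X)$ with the following properties.

- **(E1)** For each ball $B\Subset D$ there are random smooth solutions $u_\delta$ of (1.2) on $(-1,2)\times B$ which converge there to $u$, in probability and in the sense of distributions.
- **(E2)** $u(0)$ has law $\mu$ and is independent of $\xi|_{t>0}$.
- **(E3)** $(u(t))_{t\in[0,1]}$ and $(u(1-t))_{t\in[0,1]}$ have the same law.

An *$L$-periodic equilibrium state* is defined in the same way with $D=\mathbb R^3$, with $u$ periodic, and with $\xi$ a white noise on $\mathbb R\times\mathbb T^3_L$.

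**Theorem 1.4 (Arbitrary boundary conditions).** *Let $\varepsilon_n\to0$ and $(a_n,b_n)\to(a,b)\notin\mathsf C$. Let $\mu_n$ be any equilibrium state in $D_n$ with parameters $(\varepsilon_n,a_n,b_n)$, where each ball lies in $D_n$ for large $n$. Then $(\mu_n)$ satisfies the LDP in $\mathcal X$ with rate function $S$.*

By Theorem 1.1(ii), this conclusion fails at every point of $\mathsf C$. Finally, uniformity in the parameters gives a result about one fixed measure.

**Corollary 1.5 (Short distances).** *Fix $\varepsilon,L,a,b$ and let $\phi\sim\mu_{\varepsilon,L,a,b}$. As $r\to0$, the fields $r\phi(r\,\cdot)$ satisfy the LDP in $\mathcal X$ and in $\mathcal B$, with $r\varepsilon^2$ in place of $\varepsilon_n^2$ and with rate function $\int_{\mathbb R^3}\frac12|\nabla\phi|^2+\frac14\phi^4$.*

**Earlier Large Deviation Results.** The theorem of Klose and Mayorcas [KM24] is the LDP in $\mathcal X$ for $L_n=1$, $a_n=a>0$ and $b_n=0$. Their rate function is $2S^1$ because their noise lacks the factor $\sqrt2$. Barashkov [Bar22, Thm. 2.40] had obtained the periodic LDP by a variational method, and we claim no novelty for the rate function on a fixed torus.

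In infinite volume, the closest result is that of Barashkov and Gubinelli [BG23], who treat $\Phi^4_2$ on the plane with positive mass. Gess, Seong and Tsatsoulis [GST24] give a low temperature expansion for $\Phi^4_2$ on a torus. Chandra, Gunaratnam and Weber [CGW22] prove surface order bounds for the magnetisation of $\Phi^4_3$ in a different limit, namely $L\to\infty$ at fixed temperature. We know of no published small-temperature LDP for $\Phi^4_3$ on $\mathbb R^3$, even for $a>0$.

**Strategy of Proof.** The argument of [KM24] relies on a globally attracting equilibrium of the deterministic flow, which the double well lacks. We proceed instead in three steps.

1. On a small ball, we compare any solution with a solution on the unit torus driven by the same noise. Their difference obeys an interior estimate. The LDP for models of Hairer and Weber [HW15] then gives LDPs along subsequences.
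2. Time reversal shows that any resulting rate function has the same increments as the action under compactly supported perturbations.
3. Fields of finite rate are therefore almost minimisers of the action, and a Liouville-type estimate bounds their total action. On $\mathsf C$, Gaussian domination excludes interfaces and determines the weights of the two phases.

Several ideas are borrowed. The time reversal identity goes back to Onsager and Machlup; see [BDGJL15]. Gaussian domination is due to Fröhlich, Simon and Spencer [FSS76]. The exponential change of variables in Appendix B is that of Jagannath and Perkowski [JP23]; compare also [DHYZ25]. Our interior estimate is a qualitative relative of the one by Moinat and Weber [MoW20], and we prove it by rescaling in the spirit of [PQS07, CG25].

**Limitations and Future Directions.** On $\mathsf C$ we treat the periodic measures and their limit points, including $\mu^\pm$, but not arbitrary equilibrium states on $\mathbb R^3$. Theorem 2.2 still applies to those, but one would have to exclude planar interfaces by other means. We also do not treat vector-valued fields or the full subcritical regime.

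**Organisation of this Article.** Section 2 identifies the increments of the rate function. Sections 3 and 4 prove the lower and upper bounds. Section 5 strengthens the topology and proves the corollaries. Appendices A and B concern the skeleton equation and the singular dynamics.

### 1.2 Notations, Conventions and Preliminaries

**Function Spaces.** $\mathcal C^\alpha$ is the closure of the test functions in $B^\alpha_{\infty,\infty}$, so that $\mathcal X$ is Polish. On periodic distributions, $\mathcal X$ induces the topology of $\mathcal C^\alpha(\mathbb T^3_L)$. We have $H^1_{\rm loc}\subset L^6_{\rm loc}\subset\mathcal X$ continuously. We write $\mathbb T^3_\infty=\mathbb R^3$, $B_R=\{|x|<R\}$, $\mathcal L=\partial_t-\Delta$ and $DS(\phi)=-\Delta\phi+V'(\phi)$.

**Large Deviations.** All rate functions have compact sublevel sets. On a Polish space, an exponentially tight sequence has a subsequence satisfying an LDP; this is due to Puhalskii and to O'Brien and Vervaat, see [FK06, Thm. 3.7]. Conversely, a sequence satisfying an LDP is exponentially tight. We freely use uniqueness of rate functions, the contraction principle, additivity for independent sequences, and invariance under exponential equivalence [DZ98, §§4.1–4.2].

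**Values at Infinity.** If $\nabla\phi\in L^2(\mathbb R^3)$, the Sobolev and Hölder inequalities give a unique constant $\phi_\infty$ with
$$
\|\phi-\phi_\infty\|_{L^6}\lesssim\|\nabla\phi\|_{L^2},\qquad\lim_{R\to\infty}\frac{S_{B_R}(\phi)}{|B_R|}=W(\phi_\infty).\tag{1.5}
$$

**The Potential.** For a zero $v$ of $W$, put $W_v^*(s)=\max_{0\le t\le1}W(v+ts)$. Then
$$
s^4\lesssim W_v^*(s)\lesssim W(v+s)+s^6\,\mathbf 1_{(a,b)\in\mathsf C}.\tag{1.6}
$$
The first bound holds because $t\mapsto W(v+ts)$ is a quartic with leading coefficient $s^4/4$. For the second, $W_v^*(s)=W(v+s)$ when $|s|\le s_0$ and $s_0$ is small. For $|s|\ge s_0$ we have $W_v^*(s)\lesssim s^4\lesssim s^6$, and also $s^4\lesssim W(v+s)$ if $v$ is the only zero.

## 2 Increments of the Rate Function and of the Action Coincide

Throughout Sections 2–4, $\varepsilon_n\to0$, $(a_n,b_n)\to(a,b)$, and $\mu_n$ is an equilibrium state with parameters $(\varepsilon_n,a_n,b_n)$. Either the $\mu_n$ are $L_n$-periodic with $1\le L_n\to L$, or they are states in domains $D_n$ as in Theorem 1.4, in which case we set $L_n=L=\infty$. The measures of Theorem 1.1 are of the first kind by Proposition B.4. The symbols $V,W,S$ refer to the limiting parameters.

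Let $(u_n,\xi_n)$ be as in Definition 1.3 and put $\zeta_n=\sqrt2\varepsilon_n\xi_n$. We regard $(u_n,\zeta_n)$ as a random element of $C([0,1];\mathcal X)\times H^{-3}_{\rm loc}((0,1)\times\mathbb R^3)$. We write $\|\cdot\|$ for the norm of $L^2((0,1)\times\mathbb T^3_L)$, extended by $+\infty$ to all other distributions.

Let $\mathcal W$ be the space of functions $u$, $L$-periodic if $L<\infty$, such that $u,\partial_tu,\nabla^2u\in L^2((0,1)\times B)$ for every ball $B$. Recall that $\mathcal W\subset C([0,1];H^1_{\rm loc})$. The following proposition, proved in Appendix B.3, contains everything we need about the singular equation.

**Proposition 2.1.** *The sequence $(u_n,\zeta_n)$ is exponentially tight. If a subsequence satisfies an LDP with rate function $J$, then $J(u,f)<\infty$ implies*
$$
u\in\mathcal W\quad\text{and}\quad\partial_tu+DS(u)=f.\tag{2.1}
$$

Every subsequence thus has a further subsequence along which such a $J$ exists. We fix one without relabelling. Along it, $(\mu_n)$ satisfies the LDP with rate function $I(\phi)=\inf\{J(u,f):u(0)=\phi\}$. To prove an LDP for the original sequence, it suffices to identify $I$ independently of this choice.

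**Theorem 2.2.** *If $I(\phi)<\infty$, then $\phi\in H^1_{\rm loc}(\mathbb T^3_L)$ and*
$$
I(\phi+g)-I(\phi)=S_U(\phi+g)-S_U(\phi).\tag{2.2}
$$
*Here $U=\mathbb T_L^3$ and $g\in H^1(\mathbb T^3_L)$ if $L<\infty$, while $U$ is any ball and $g\in H^1_0(U)$ if $L=\infty$.*

We first compute the rate function of the paths.

**Lemma 2.3.** *If $I(\phi)<\infty$, there is $u\in\mathcal W$ with $u(0)=\phi$ and $\partial_tu+DS(u)=0$. Moreover, every $u\in\mathcal W$ satisfies the following identity in $[0,\infty]$:*
$$
I(u(0))+\tfrac14\|\partial_tu+DS(u)\|^2=I(u(1))+\tfrac14\|\partial_tu-DS(u)\|^2.\tag{2.3}
$$

*Proof.* For compactly supported $\theta\in H^3$, let $\theta^L$ be its spatial $L$-periodisation, with $\theta^\infty=\theta$. Then
$$
\varepsilon_n^2\log\mathbb E\,e^{\zeta_n(\theta)/\varepsilon_n^2}=\|\theta^{L_n}\|^2_{L^2((0,1)\times\mathbb T^3_{L_n})}\longrightarrow\|\theta^L\|^2.
$$
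The limit is finite and differentiable, and $(\zeta_n)$ is exponentially tight. By [DZ98, Cor. 4.6.14], $(\zeta_n)$ satisfies an LDP whose rate function is the Legendre transform $\frac14\|f\|^2$.

We compute the rate function of $(u_n(0),\zeta_n)$ once by (E2) and once by contraction. This gives
$$
I(\phi)+\tfrac14\|f\|^2=\inf\{J(u,f):u(0)=\phi\}.\tag{2.4}
$$
The choice $f=0$ proves the first claim.

Now fix $u\in\mathcal W$ and take $\phi=u(0)$ and $f=\partial_tu+DS(u)$. By (2.1) and the uniqueness result of Lemma A.1, the right-hand side of (2.4) equals $J(u,f)$. By (2.1) again, $J(u,f)=\inf_{f'}J(u,f')$. Hence the left-hand side of (2.3) is the rate function of $(u_n)$ evaluated at $u$. By (E3), this rate function is invariant under $u\mapsto u(1-\cdot)$, which proves (2.3). ∎

*Proof of Theorem 2.2.* Let $u$ be the path from the first part of Lemma 2.3. In particular $\phi=u(0)\in H^1_{\rm loc}$. By (2.3), $I(u(1))<\infty$ and $\partial_tu=-DS(u)\in L^2((0,1)\times\mathbb T^3_L)$.

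Choose $\chi\in C_c^\infty$ equal to one on $U$, or $\chi=1$ if $L<\infty$, and set
$$
\tilde u(t)=u(t)+(1-t)\chi\,e^{t\Delta}g .
$$
Since $g\in H^1$, we have $\tilde u\in\mathcal W$, with $\tilde u(0)=\phi+g$ and $\tilde u(1)=u(1)$. The two paths agree outside $\operatorname{supp}\chi$, and $H^1_{\rm loc}\subset L^6_{\rm loc}$. Hence $\partial_t\tilde u$ and $DS(\tilde u)$ are square integrable too. We may therefore expand the squares in (2.3) for both paths and subtract:
$$
I(\phi+g)-I(\phi)=-\int_0^1\!\!\int\big(\partial_t\tilde u\,DS(\tilde u)-\partial_tu\,DS(u)\big)\,dx\,dt .
$$
Let $U'$ be a ball containing $\operatorname{supp}\chi$, or the torus if $L<\infty$. The inner integral is the time derivative of $S_{U'}(\tilde u)-S_{U'}(u)$. For smooth paths this follows by integration by parts, as the boundary terms cancel, and it extends to $\mathcal W$ by approximation. This difference of actions vanishes at $t=1$, and at $t=0$ it is the right-hand side of (2.2). ∎

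**Corollary 2.4.** *If $L<\infty$, then $I=S^L$.*

*Proof.* By Theorem 2.2, $I$ is infinite off $H^1(\mathbb T^3_L)$, and $I-S^L$ is constant on it. Both functions have minimum zero. ∎

## 3 LDP Lower Bound in Infinite Volume

In this section and the next, $L=\infty$. We identify real numbers with constant fields.

**Theorem 3.1.** *If $S(\phi)<\infty$, then $I(\phi)\le S(\phi)+I(\phi_\infty)$.*

*Proof.* Put $v=\phi_\infty$ and $\psi=\phi-v\in L^6$. We may assume $I(v)<\infty$. Let $\eta\in C_c^\infty(B_2;[0,1])$ equal one on $B_1$, and set $\phi_R=v+\eta(\cdot/R)\psi$. Since $W(v)=0$, Theorem 2.2 gives $I(\phi_R)=I(v)+S(\phi_R)$. By Hölder's inequality,
$$
\|\psi\,\nabla[\eta(\cdot/R)]\|_{L^2}\le\|\nabla\eta\|_{L^3}\|\psi\|_{L^6(B_R^c)}\to0,
$$
so $\nabla\phi_R\to\nabla\phi$ in $L^2$. Also $W(\phi_R)\le W_v^*(\psi)$, which is integrable by (1.6). Thus $S(\phi_R)\to S(\phi)$. Since $\phi_R\to\phi$ in $\mathcal X$, lower semicontinuity of $I$ concludes the proof. ∎

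## 4 LDP Upper Bound in Infinite Volume

**Theorem 4.1.** *Suppose that $(a,b)\notin\mathsf C$, or that $\mu_n=\mu_{\varepsilon_n,L_n,a_n,b_n}$. If $I(\phi)<\infty$, then $S(\phi)<\infty$ and $I(\phi)\ge S(\phi)+I(\phi_\infty)$.*

The proof is given in Section 4.2. It rests on a deterministic lemma which, off $\mathsf C$, assumes nothing about the behaviour of $\phi$ at infinity.

### 4.1 Control on Almost Minimisers

**Lemma 4.2.** *Let $\phi\in H^1_{\rm loc}(\mathbb R^3)$ and $\Gamma<\infty$ satisfy*
$$
S_B(\phi)\le S_B(\phi+g)+\Gamma\qquad\text{for all balls }B\text{ and all }g\in H^1_0(B).\tag{4.1}
$$
*If $(a,b)\in\mathsf C$, assume also that $\nabla\phi\in L^2(\mathbb R^3)$. Then $S(\phi)\le\Gamma$.*

*Proof.* **Step 1: A competitor.** Let $v$ be a zero of $W$ and put
$$
\psi=\phi-v,\qquad e(R)=S_{B_R}(\phi),\qquad H(R)=\int_{\partial B_R}|\nabla\psi|^2+W_v^*(\psi).
$$
For almost every $R$, the trace of $\psi$ lies in $H^1(\partial B_R)$. By (1.6) and Cauchy–Schwarz, $\int_{\partial B_R}\psi^2\lesssim RH^{1/2}$. For $0<r\le R/2$, define on $B_R$
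$$
\tilde\phi(x)=v+\Big(1-\frac{R-|x|}r\Big)_+\psi\Big(\frac{Rx}{|x|}\Big).
$$
Then $\tilde\phi-\phi\in H^1_0(B_R)$, and polar coordinates give $S_{B_R}(\tilde\phi)\lesssim rH+r^{-1}RH^{1/2}$. Choose $r=\frac12R^{1/2}H^{-1/4}$ if $H\ge R^{-2}$, and $r=R/2$ otherwise. Then (4.1) yields
$$
e(R)\le\Gamma+CR^{1/2}H(R)^{3/4}+CR^{-1}\qquad\text{for a.e. }R.\tag{4.2}
$$

**Step 2: Choice of $v$ on the coexistence line.** Suppose $(a,b)\in\mathsf C$. We have $W_v^*(\psi)\lesssim1+|\phi-\phi_\infty|^6$, so $\int_R^{2R}H\lesssim R^3$ for $R\ge1$. Hence (4.2) holds at some $R'\in[R,2R]$ with $H(R')\lesssim R^2$, and $e(R)\le e(R')\lesssim R^2$. By (1.5), $W(\phi_\infty)=0$. We may therefore take $v=\phi_\infty$ in Step 1, so that $\psi\in L^6$.

**Step 3: A differential inequality.** Define $\tilde e(R)=e(R)-\int_{B_R^c}\psi^6$ if $(a,b)\in\mathsf C$, and $\tilde e=e$ otherwise. In both cases $\tilde e$ is locally absolutely continuous, $\tilde e\le e$, and $\tilde e$ increases to $S(\phi)$. By (1.6), $H\lesssim\tilde e'$.

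Suppose that $\Gamma<\Gamma'<S(\phi)$ and set $y=\tilde e-\Gamma'$. For almost all large $R$, (4.2) gives $0<y\le CR^{1/2}(y')^{3/4}$. Equivalently, for some $c>0$,
$$
(y^{-1/3})'\le-cR^{-2/3}.
$$
Since $R^{-2/3}$ is not integrable at infinity, this contradicts $y^{-1/3}>0$. ∎

### 4.2 Proof of the LDP Upper Bound

*Proof of Theorem 4.1.* Let $I(\phi)<\infty$. By (2.2) and $I\ge0$, condition (4.1) holds with $\Gamma=I(\phi)$.

For the periodic measures, apply Gaussian domination (B.5) to the periodisation of a field $G\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. The lower bound in Varadhan's lemma [DZ98, Lem. 4.3.4] gives
$$
\langle\phi,\operatorname{div}G\rangle-I(\phi)\le\tfrac12\|G\|_{L^2}^2 .
$$
As $G$ is arbitrary, $\nabla\phi\in L^2$. Thus Lemma 4.2 applies under either hypothesis, and $S(\phi)<\infty$.

Let $v=\phi_\infty$, $\mathcal S_v=\{\psi:S(\psi)<\infty,\ \psi_\infty=v\}$ and $c_v=\inf_{\mathcal S_v}I$. The set $\mathcal S_v$ is stable under compactly supported $H^1$ perturbations. So each $\psi\in\mathcal S_v$ of finite rate satisfies (4.1) with $\Gamma=I(\psi)-c_v$. Lemma 4.2 now gives $I\ge S+c_v$ on $\mathcal S_v$.

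Take $\psi_k\in\mathcal S_v$ with $I(\psi_k)\to c_v$. Then $S(\psi_k)\to0$, so $\psi_k\to v$ in $\mathcal X$ by (1.5). Lower semicontinuity gives $I(v)\le c_v$, which proves the theorem. ∎

### 4.3 The Weights of the Phases

*Proof of Theorem 1.4, and of Theorem 1.1 in $\mathcal X$.* The case $L<\infty$ is Corollary 2.4. For $L=\infty$, Theorems 3.1 and 4.1 show that
$$
I(\phi)=S(\phi)+I(\phi_\infty)\ \text{ if }S(\phi)<\infty,\qquad I(\phi)=\infty\ \text{ otherwise.}\tag{4.3}
$$
If $W$ has a single zero, then $\min I=0$ forces $I=S$. This proves Theorem 1.4 and Theorem 1.1(i).

In case (ii) we know that $\min\{I(v_0),I(-v_0)\}=0$, and by symmetry we may assume $\beta\ge0$. Let $M_n$ be the mean of $\phi$ over $\mathbb T^3_{L_n}$. Take $\theta\in C_c^\infty$ with $\int\theta=1$, and set $\theta_R=R^{-3}\theta(\cdot/R)$. Then $\|\theta_R\|_{L^{6/5}}\lesssim R^{-1/2}$. By (B.6) and (1.5), for all $r,\ell>0$,
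$$
\limsup_n\varepsilon_n^2\log\mu_n\big(|\langle\phi,\theta_R\rangle-M_n|>r\big)\le-cr^2R,\qquad\sup_{I(\phi)\le\ell}|\langle\phi,\theta_R\rangle-\phi_\infty|\lesssim\sqrt{\ell/R}.
$$
So the continuous maps $\langle\cdot,\theta_R\rangle$ are exponentially good approximations of $M_n$, and they converge to $\phi\mapsto\phi_\infty$ uniformly on sublevel sets. By the extended contraction principle [DZ98, Thm. 4.2.23] and (4.3), $(M_n)$ satisfies an LDP whose rate is $I(\pm v_0)$ at $\pm v_0$ and $+\infty$ elsewhere.

The measure with $b=0$ is even. Hence, for $0<r<v_0$,
$$
\mu_n(|M_n+v_0|<r)=\int_{\{|M_n-v_0|<r\}}\exp\big(-2\varepsilon_n^{-2}b_nL_n^3M_n\big)\,d\mu_n .
$$
Apply $\varepsilon_n^2\log$ to both sides, then let $n\to\infty$ and $r\to0$. This gives $I(-v_0)=I(v_0)+2v_0\beta$, also when $\beta=\infty$. Thus $I(v_0)=0$, and (4.3) becomes (1.4). ∎

## 5 The Endpoint Topology and the Corollaries

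Let $\lambda_0=(0,0,0)$. Put $\tilde\phi_\lambda=\phi_\lambda-\phi_{\lambda_0}$ if $e_\lambda$ is a scaling function, and $\tilde\phi_\lambda=\phi_\lambda$ otherwise. Each $\tilde\phi_\lambda$ is the pairing of $\phi$ with a function of integral zero. The functions $2^je_\lambda$ are bounded in $L^{6/5}$, and their supports have bounded diameter. Hence (B.6) shows that every $\mu=\mu_{\varepsilon,L,a,b}$ with $L\ge1$ satisfies
$$
\mu(|\tilde\phi_\lambda|>r)\le2e^{-cr^2/\varepsilon^2}\qquad\text{for all }\lambda\text{ and }r>0,\tag{5.1}
$$
with a universal $c>0$. The events are open, so (5.1) passes to weak limits at fixed $\varepsilon$. The next lemma therefore completes the proof of Theorem 1.1.

**Lemma 5.1.** *If $(\mu_n)$ satisfies (5.1) with $\varepsilon=\varepsilon_n$, and satisfies the LDP in $\mathcal X$ with rate function $I$, then it satisfies the same LDP in $\mathcal B$.*

*Proof.* We have $\sum_\lambda e^{-4\omega_\lambda}<\infty$, so $\mu_n(\mathcal B)=1$ by Borel–Cantelli. Let $\pi_q:\mathcal X\to\mathcal B$ be the continuous projection onto the finitely many wavelets with $\omega_\lambda\le q$. Put $E_{q,r}=\{\|\phi-\pi_q\phi\|_*>r\}$. Then
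$$
\mu_n(E_{q,r})\le\mu_n\big(|\phi_{\lambda_0}|>\tfrac12r\sqrt q\big)+2\sum_{\omega_\lambda>q}e^{-cr^2\omega_\lambda/(4\varepsilon_n^2)} .
$$
For large $n$ the sum is $O(e^{-cr^2q/(8\varepsilon_n^2)})$. Since $\phi_{\lambda_0}$ is exponentially tight,
$$
\lim_{q\to\infty}\limsup_n\varepsilon_n^2\log\mu_n(E_{q,r})=-\infty.\tag{5.2}
$$

The LDP lower bound and (5.1) give $I(\phi)\ge c\tilde\phi_\lambda^2$. So $\sup_\lambda|\phi_\lambda|$ is bounded on $\{I\le\ell\}$, and $\|\phi-\pi_q\phi\|_*\to0$ uniformly there. The inclusion of this $\mathcal X$-compact set into $\mathcal B$ is thus continuous, and the set is compact in $\mathcal B$.

For the upper bound, let $\ell<\inf_{\bar A}I$. The $\|\cdot\|_*$-distance between $A$ and $\{I\le\ell\}$ exceeds $2r$ for some $r>0$. For large $q$, the $\mathcal X$-closed set $F=\{\phi:\operatorname{dist}_*(\pi_q\phi,A)\le r\}$ misses $\{I\le\ell\}$. Since $A\subset F\cup E_{q,r}$, the bound follows from (5.2).

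For the lower bound, let $I(\psi)<\infty$ and let $A$ contain the $3r$-ball around $\psi$. For large $q$, the $\mathcal X$-open neighbourhood $\{\|\pi_q(\phi-\psi)\|_*<r\}$ of $\psi$ lies in $A\cup E_{q,r}$. Again (5.2) concludes the proof. ∎

*Proof of Corollary 1.2.* Let $\varepsilon_n\to0$ and $\nu_n=\mu_{\varepsilon_n,a,b}$. Choose $L_n\ge n$ such that $\mu_{\varepsilon_n,L_n,a,b}$ is within Prokhorov distance $e^{-n/\varepsilon_n^2}$ of $\nu_n$. By Strassen's theorem the two sequences are exponentially equivalent. So Theorem 1.1 gives the LDP in $\mathcal X$, with $\beta=0$ on $\mathsf C$.

For $\nu_n=\mu^\pm_{\varepsilon_n,a}$, achieve the same accuracy by first choosing $b_n$ with $0<\pm b_n<1/n$, and then $L_n$ with $|b_n|L_n^3\ge n$. This corresponds to $\beta=\pm\infty$. In all cases Lemma 5.1 applies. ∎

*Proof of Corollary 1.5.* Suppose first that $b=0$. The map $u\mapsto ru(r^2t,rx)$ turns (1.2) on $\mathbb T^3_L$ into (1.2) on $\mathbb T^3_{L/r}$, with parameters $\varepsilon\sqrt r$ and $\delta/r$ and with squared mass
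$$
r^2a+6\varepsilon^2\big(rC^{(1)}_{\delta/r}-r^2C^{(1)}_\delta\big)+36\varepsilon^4r^2\big(C^{(2)}_\delta-C^{(2)}_{\delta/r}\big).
$$
As $\delta\to0$ this converges to some $a_r=O(r)$. By uniqueness of the invariant measure, $r\phi(r\cdot)$ has law $\mu_{\varepsilon\sqrt r,L/r,a_r,0}$. Rescaling the weight $\exp(\varepsilon^{-2}b\int\phi)$ shows that a general field $b$ becomes $r^3b$. Now apply Theorem 1.1(i) with $L=\infty$ and limiting parameters $(0,0)$. ∎

## Appendix A The Skeleton Equation

The cubic term gives uniqueness without any condition at infinity, a phenomenon going back to Brezis [Bre84].

**Lemma A.1.** *If $u,\tilde u\in\mathcal W$ solve (2.1) with the same $f$ and the same initial value, then $u=\tilde u$.*

*Proof.* Let $d=u-\tilde u$ and $\eta_R=\eta(\cdot/R)$, with $\eta$ as in Section 3. Test the equation for $d$ against $\eta_R^4d$. Using $(u^3-\tilde u^3)d\ge d^4/4$ and $|\Delta\eta_R^4|\lesssim R^{-2}\eta_R^2$, we get
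$$
\frac12\frac{d}{dt}\int\eta_R^4d^2\le\int_{B_{2R}}\Big(CR^{-2}\eta_R^2d^2-\tfrac14\eta_R^4d^4\Big)+|a|\int\eta_R^4d^2\le\frac{C'}R+|a|\int\eta_R^4d^2 .
$$
Apply Grönwall's inequality and let $R\to\infty$. ∎

## Appendix B The Dynamical $\Phi^4_3$ Equation without Boundary Conditions

We write $\mathcal C^\gamma_{\mathfrak s}$ for the parabolic space-time Hölder spaces, $\|\cdot\|_\gamma$ for their norms, and $Q_r$ for the ball $\{|t|^{1/2}\vee|x|<r\}$. Multiplication is continuous from $\mathcal C^\gamma_{\mathfrak s}\times\mathcal C^{\gamma'}_{\mathfrak s}$ to $\mathcal C^\gamma_{\mathfrak s}$ when $\gamma<0<\gamma+\gamma'$.

### B.1 Solution Theory on the Unit Torus

We recall the facts we use from the theory of regularity structures; see [HW15, §2] or [KM24, App. B] for summaries. Fix a small $\kappa>0$ with $\alpha<-\frac12-\kappa$. Let $\mathcal M$ be the Polish space of admissible models on $[-4,5]\times\mathbb T^3_1$. Let $K$ be the truncated heat kernel, so that $\mathcal LK=\delta_0+K_0$ with $K_0$ smooth and compactly supported. Let $\mathsf X=\mathcal I\Xi$, a symbol of degree $-\frac12-\kappa$.

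A model $\Pi$ determines, continuously,
$$
X=\Pi_z\mathsf X,\qquad X_2=\Pi_z\mathsf X^2,\qquad Z=K*X_2\in\mathcal C^{1-2\kappa}_{\mathfrak s},
$$
none of which depends on $z$. A smooth $\zeta$ and constants $c=(c_1,c_2)$ define a model $\Pi^{\zeta,c}$ for which
$$
X_2=X^2-c_1,\qquad\Pi_z\big(\mathsf X^2\,\mathcal I(\mathsf X^2)\big)=(Z-Z(z))X_2-c_2,\qquad\Pi_z\big(\mathsf X\,\mathcal I(\mathsf X^3)\big)(z)=0.\tag{B.1}
$$

**(F1)** [Hai14, §§7.3, 9.2, 9.4]. Consider the abstract equation with $a=b=0$ and zero data at time $-2$. Its solution $\bar U$ exists until the $\mathcal C^\alpha$ norm of its reconstruction $\bar u$ explodes, and it depends continuously on $\Pi$ before that time. The set $\mathcal O$ of models for which it survives beyond time $3$ is open, and $\Pi\mapsto\bar u$ is continuous from $\mathcal O$ to $C([-1,2];\mathcal C^\alpha)$. For $t>-2$, $\bar U$ is a modelled distribution of order greater than one, of the form
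$$
\bar U=\mathsf X+\bar y\,\mathbf 1-\mathcal I(\mathsf X^3)-3\bar y\,\mathcal I(\mathsf X^2)+\text{linear monomials}.
$$
For the model $\Pi^{\zeta,c}$, the function $\bar u=X+\bar y$ solves $\mathcal L\bar u=-\bar u^3+(3c_1-9c_2)\bar u+\zeta$.

**(F2)** [Hai14, §10.5], [MW17]. For a white noise $\xi$ on $\mathbb R\times\mathbb T^3_1$ and $c$ as in (1.2), the models $\Pi^{\sqrt2\varepsilon\xi_\delta,c}$ converge in probability as $\delta\to0$. The limit $\Pi^{(\varepsilon)}$ lies in $\mathcal O$ almost surely.

**(F3)** [HW15, Thm. 4.3], [KM24, App. B]. The map $f\mapsto\Pi^f:=\Pi^{f,0}$ extends continuously to $L^2$. As $\varepsilon\to0$, the models $\Pi^{(\varepsilon)}$ satisfy an LDP in $\mathcal M$, whose rate is $\frac14\|f\|_{L^2}^2$ at $\Pi^f$ and $+\infty$ elsewhere.

Let $f_k$ be smooth with $f_k\to f$ in $L^2$, and let $\bar u_k$ correspond to $\Pi^{f_k}$. Testing its equation against $\partial_t\bar u_k$ bounds $\bar u_k$ in $L^\infty_tH^1_x$. By (F1) and compactness of the embedding $H^1\subset L^4$, it follows that
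$$
\Pi^f\in\mathcal O,\qquad\bar u\in L^\infty([-1,2];H^1),\qquad\bar u_k\to\bar u\ \text{ in }L^\infty([-1,2];L^4).\tag{B.2}
$$
In particular, the LDP in (F3) also holds in the Polish space $\mathcal O$.

### B.2 An Interior Estimate for the Difference of Two Solutions

We consider the equation
$$
\mathcal Lw=F(w):=P_\nabla\cdot\nabla w+P_3w^3+P_2w^2+P_1w+P_0,\tag{B.3}
$$
with $P_\nabla\in\mathcal C^{-1/10}_{\mathfrak s}$, $P_3\in\mathcal C^{9/10}_{\mathfrak s}$ and $P_0,P_1,P_2\in\mathcal C^{-3/5}_{\mathfrak s}$. Locally, $F(w)\in\mathcal C^{-3/5}_{\mathfrak s}$ is jointly continuous in these coefficients and in $w\in\mathcal C^{6/5}_{\mathfrak s}$. A *solution on an open set $Q$* is a function which is locally in $\mathcal C^{7/5}_{\mathfrak s}$ and satisfies (B.3) on $Q$.

**Lemma B.1.** *On $(-\frac32,\frac52)\times\mathbb T^3_1$ there are such coefficients, depending continuously on $(\Pi,a,b)\in\mathcal O\times\mathbb R^2$, with $P_3=-e^{-6Z}$ and with the following property. If $\Pi=\Pi^{\zeta,c}$, if $w$ is locally in $\mathcal C^{7/5}_{\mathfrak s}$ on an open set, and if $u=\bar u+e^{-3Z}w$, then on that set*
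$$
\mathcal Lu+V'(u)-(3c_1-9c_2)u-\zeta=e^{-3Z}\big(\mathcal Lw-F(w)\big).\tag{B.4}
$$

*Proof.* We first extend the expressions $N=\bar u^2-X^2$ and $Y=|\nabla Z|^2-c_2$ continuously to all of $\mathcal O$.

By the product theorem [Hai14, §4.1], the truncation of $\bar U^2-\mathsf X^2$ at order $\frac14$ is a modelled distribution which depends continuously on $\Pi$. It equals
$$
2\bar y\,\mathsf X-2\,\mathsf X\,\mathcal I(\mathsf X^3)+\bar y^2\mathbf 1 .
$$
Let $N\in\mathcal C^{-1/2-\kappa}_{\mathfrak s}$ be its reconstruction [Hai14, Thm. 3.10]. For $\Pi^{\zeta,c}$, reconstruction is evaluation at the base point, so $N=2\bar yX+\bar y^2=\bar u^2-X^2$ by (B.1). The same theorem shows that $\bar u\in\mathcal C^{-1/2-\kappa}_{\mathfrak s}$, continuously in $\Pi$.

Next, with $Z_z=Z-Z(z)$, define
$$
Y=\Pi_z\big(\mathsf X^2\,\mathcal I(\mathsf X^2)\big)+Z_z\,(K_0*X_2)-\tfrac12\mathcal L(Z_z^2).
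$$
Replacing $z$ by $z'$ adds $(Z(z)-Z(z'))(X_2+K_0*X_2-\mathcal LZ)=0$. So $Y$ does not depend on $z$. Testing at scale $\sigma$ around $z$ gives $O(\sigma^{-4\kappa})$, by the model bound for the first term and by $Z\in\mathcal C^{1-2\kappa}_{\mathfrak s}$ for the other two. The same estimates apply to differences of models. Hence $Y\in\mathcal C^{-4\kappa}_{\mathfrak s}$, continuously in $\Pi$. For $\Pi^{\zeta,c}$, the identity $\frac12\mathcal L(Z_z^2)=Z_z\mathcal LZ-|\nabla Z|^2$ and (B.1) give $Y=|\nabla Z|^2-c_2$.

Now set
$$
P_\nabla=-6\nabla Z,\qquad P_2=-3e^{-3Z}\bar u,\qquad P_1=9Y-3N+3K_0*X_2-a,\qquad P_0=e^{3Z}(b-a\bar u).
$$
These have the required regularity and continuity. With $d=e^{-3Z}w$, the left-hand side of (B.4) equals
$$
\mathcal Ld+(3X_2+3N+9c_2+a)d+3\bar ud^2+d^3+a\bar u-b .
$$
Moreover,
$$
e^{3Z}\mathcal Ld=\mathcal Lw+6\nabla Z\cdot\nabla w-3(X_2+K_0*X_2)w-9|\nabla Z|^2w .
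$$
Combining the two displays proves (B.4). ∎

After multiplication by a cut-off in time, we regard these coefficients as defined on $\mathbb R^4$.

**Lemma B.2.** *Let $Q'\Subset Q\subset\mathbb R^4$ be bounded open sets. Suppose that the coefficients in (B.3) have norms at most $\Lambda$, and that $P_3\le-1/\Lambda$ on $Q$. Then every solution on $Q$ satisfies $\|w\|_{7/5;Q'}\le C(\Lambda,Q,Q')$.*

*Proof.* **Step 1: Bounded solutions.** Let $w$ be a bounded solution on $Q_2$. In this step, constants depend on $\Lambda$ and on a bound for $|w|$. Put $h(r)=\|w\|_{7/5;Q_r}$. For $\frac12\le r<r'\le1$, take a standard cut-off $\chi\in C_c^\infty(Q_{r'})$ equal to one on $Q_r$. Then
$$
\mathcal L(\chi w)=\chi F(w)+w\mathcal L\chi-2\nabla\chi\cdot\nabla w .
$$
Since $w$ is bounded, its powers satisfy $\|w^i\|_{4/5;Q_{r'}}\lesssim1+\|w\|_{4/5;Q_{r'}}$ for $i\le3$. The Schauder estimate, the product estimate and interpolation with $L^\infty$ give, for some fixed $p$,
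$$
h(r)\lesssim\|\mathcal L(\chi w)\|_{-3/5}\lesssim(r'-r)^{-p}\big(1+\|w\|_{6/5;Q_{r'}}\big)\lesssim(r'-r)^{-p}\big(1+h(r')^{6/7}\big).
$$
By Young's inequality, $h(r)\le\frac12h(r')+C(r'-r)^{-7p}$. Iterate this along radii whose gaps decrease geometrically with ratio close to one. Since $h(1)<\infty$, we obtain $h(\frac12)\le C$.

**Step 2: Scaling.** For $\sigma\le1$, write $Tf(t,x)=f(t_0+\sigma^2t,x_0+\sigma x)$. Then $\sigma Tw$ solves (B.3) with coefficients $\sigma TP_\nabla$ and $\sigma^{3-i}TP_i$. For $\gamma<0$ we have $\|Tf\|_\gamma\le\sigma^\gamma\|f\|_\gamma$. So all the new coefficients have norm at most $\sigma^{2/5}\Lambda$, except $TP_3$, whose norm is at most $\Lambda$. By Step 1 and a covering argument, it now suffices to bound $|w|$ on compact subsets of $Q$.

**Step 3: The uniform bound.** After shrinking $Q$ slightly, we may assume that each solution is bounded. Let $\rho$ be the parabolic distance to $\partial Q$. Suppose that there are solutions $w_k$, with coefficients as in the statement, such that $m_k=\max_Q\rho|w_k|\to\infty$.

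Rescale around a maximiser $z_k$ with $\sigma_k=1/|w_k(z_k)|\to0$. The rescaled solutions have modulus one at the origin, and modulus at most two on $Q_{m_k/2}$. By Step 1, a subsequence converges locally in $\mathcal C^{6/5}_{\mathfrak s}$. By Step 2, the limit is a bounded solution of $\mathcal Lw=-cw^3$ on $\mathbb R^4$, with a constant $c\ge1/\Lambda$ and $|w(0)|=1$.

The maximum principle gives $|w(0)|\le(2cs)^{-1/2}$ for every $s>0$, by comparison with the ODE started at time $-s$. This is a contradiction. ∎

**Lemma B.3.** *Let $(u,\xi)$ satisfy (E1), in $D$ or with period $L\ge1$, and let $B=B(x_0,\frac13)\Subset D$. Restrict $\xi$ to the unit cube centred at $x_0$, extend it periodically, and let $\Pi^{(\varepsilon)}$ be the resulting model. Then, almost surely, $u=\bar u+e^{-3Z}w$ on $Q=(-1,2)\times B$, where $w$ is a solution of (B.3) on $Q$ with the coefficients associated to $(\Pi^{(\varepsilon)},a,b)$.*

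*Proof.* For small $\delta$, the two mollified noises agree on $Q$. By (B.4), $w_\delta=e^{3Z_\delta}(u_\delta-\bar u_\delta)$ solves (B.3) for the mollified model. Pass to a sequence $\delta\to0$ along which the models, and the pairings of $u_\delta$ with a countable dense set of test functions, converge almost surely. By Lemma B.2, $(w_\delta)$ is then locally bounded in $\mathcal C^{7/5}_{\mathfrak s}$. Any local limit point in $\mathcal C^{6/5}_{\mathfrak s}$ has the stated properties. ∎

### B.3 Proof of Proposition 2.1

Fix $B$ and $Q$ as in Lemma B.3. For large $n$, that lemma applies to $(u_n,\xi_n)$ and provides a model $\Pi_n$ and a function $w_n$. The law of $\Pi_n$ is that of $\Pi^{(\varepsilon_n)}$.

**Exponential tightness.** By (F3) and (B.2), $(\Pi_n)$ is exponentially tight in $\mathcal O$. Let $\chi\in C_c^\infty(B)$ and let $\Pi_n$ range over a compact subset of $\mathcal O$. Then $\chi\bar u_n$ and $\chi\zeta_n$ range over compact sets, being continuous functions of the model. By Lemmas B.1 and B.2, $\chi e^{-3Z_n}w_n$ is bounded in $\mathcal C^{9/10}_{\mathfrak s}$ on $[0,1]\times\mathbb R^3$, and so it is relatively compact in $C([0,1];\mathcal C^\alpha)$. Hence $(\chi u_n,\chi\zeta_n)$ is exponentially tight.

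Take a locally finite partition of unity $(\chi_i)_{i\ge1}$ consisting of such functions. Given $\ell>0$, choose for each $i$ a compact set which $(\chi_iu_n,\chi_i\zeta_n)$ leaves with probability at most $e^{-(\ell+i)/\varepsilon_n^2}$ for all $n$. The finitely many initial values of $n$ are covered by tightness of individual laws. A union bound over $i$ proves the claim.

At fixed $\varepsilon$, the same argument gives tightness uniformly in $L\ge1$ and in bounded $(a,b)$. So the limit points in Corollary 1.2 exist.

**Paths of finite rate.** Let $J(u,f)<\ell$, and let $\mathcal K=\{\Pi^g:\frac14\|g\|_{L^2}^2\le\ell\}$, which is compact. For every neighbourhood $\mathcal N$ of $(u,f)$ and every $r>0$,
$$
\liminf_n\varepsilon_n^2\log\mathbb P\big((u_n,\zeta_n)\in\mathcal N\big)>-\ell\ge\limsup_n\varepsilon_n^2\log\mathbb P\big(\operatorname{dist}(\Pi_n,\mathcal K)\ge r\big).
$$
We can therefore select a subsequence, and one realisation for each of its terms, such that the conclusion of Lemma B.3 holds and
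$$
(u_n,\zeta_n)\to(u,f),\qquad\Pi_n\to\Pi^g\in\mathcal K .
$$
In particular $g=f$ on $(0,1)\times B$, and $u$ is $L$-periodic if $L<\infty$. By Lemma B.2, a further subsequence of $(w_n)$ converges locally in $\mathcal C^{6/5}_{\mathfrak s}$ to a solution of $\mathcal Lw=F_g(w)$ on $Q$. Here the subscript refers to $(\Pi^g,a,b)$. The function $\hat u=\bar u_g+e^{-3Z_g}w$ agrees with $u$ on $[0,1]\times B$.

Choose smooth $g_k\to g$ in $L^2$ and set $\hat u_k=\bar u_{g_k}+e^{-3Z_{g_k}}w$, with the same $w$. By (B.4) with $c=0$,
$$
\mathcal L\hat u_k+V'(\hat u_k)-g_k=e^{-3Z_{g_k}}\big(F_g(w)-F_{g_k}(w)\big).
$$
The right-hand side tends to zero locally in $\mathcal C^{-3/5}_{\mathfrak s}$, by (F3) and Lemma B.1. By (B.2), we can pass to the limit on the left. This gives $\mathcal L\hat u+V'(\hat u)=g$ on $Q$.

Again by (B.2), $\hat u$ is locally in $L^\infty_tL^6_x$, so $\mathcal L\hat u\in L^2_{\rm loc}(Q)$. Interior regularity for the heat equation gives $\partial_t\hat u,\nabla^2\hat u\in L^2_{\rm loc}(Q)$. Since $[0,1]\Subset(-1,2)$ and the centre of $B$ was arbitrary, (2.1) follows. ∎

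### B.4 Reversibility and Gaussian Domination

**Proposition B.4.** *The measure $\mu=\mu_{\varepsilon,L,a,b}$ is an $L$-periodic equilibrium state. For every $G\in C^2(\mathbb T^3_L;\mathbb R^3)$,*
$$
\int\exp\big(\varepsilon^{-2}\langle\phi,\operatorname{div}G\rangle_{\mathbb T^3_L}\big)\,d\mu\le\exp\big(\tfrac12\varepsilon^{-2}\|G\|_{L^2(\mathbb T^3_L)}^2\big).\tag{B.5}
$$
*Let $M$ be the mean of $\phi$ over $\mathbb T^3_L$. There is a universal $c>0$ such that, for all $r>0$ and all $\theta\in C_c^2(\mathbb R^3)$ with periodisation $\theta^L$,*
$$
\mu\Big(\Big|\langle\phi,\theta\rangle-M\!\int\theta\Big|>r\Big)\le2\exp\Big(-\frac{cr^2}{\varepsilon^2\|\theta^L\|^2_{L^{6/5}(\mathbb T^3_L)}}\Big).\tag{B.6}
$$

*Proof.* We use two known results for $b=0$. First, the nearest-neighbour lattice measures of mesh $2^{-k}L$, with suitably renormalised mass, converge weakly in $\mathcal C^\alpha$ to $\mu_{\varepsilon,L,a,0}$ [HSt22, Thm. 2.2]. Second, their Langevin dynamics $u^{(k)}$, driven by the cell averages of $\xi$, converge in probability to the solution $u$ whenever the initial values converge [HM18, Thm. 1.1]. We start all these processes in equilibrium at time $-1$, with initial values that converge almost surely and are independent of $\xi$.

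Let $y_k=\int u^{(k)}(-1)$. The lattice measures have the Lee–Yang property [SG73], so Newman's inequality [New75] gives
$$
\mathbb Ey_k^{2p}\le(2p-1)!!\,(\mathbb Ey_k^2)^p .
$$
The case $p=2$, tightness and the Paley–Zygmund inequality bound $\mathbb Ey_k^2$ uniformly in $k$. Hence every exponential moment of $y_k$ is uniformly bounded.

For general $b$, put $\gamma=b/(\sqrt2\varepsilon)$ and change the probability measure by the normalised weight
$$
\exp\Big(\varepsilon^{-2}b\,y_k+\gamma\,\xi\big(\mathbf 1_{[-2,3]\times\mathbb T^3_L}\big)\Big).
$$
These weights converge in $L^1$ to the corresponding weight for $u$. Under each new measure, $\xi-\gamma\mathbf 1_{[-2,3]}$ is a white noise independent of the initial value, by the Cameron–Martin theorem. So $u^{(k)}$ becomes the stationary Langevin diffusion of the lattice measure with field $b$, which is reversible. In the limit we obtain (E3) and $u(0)\sim\mu$. Property (E1) holds with field $b$ and the shifted noise, because convergence in probability survives the change of measure. Finally, $u(0)$ is a function of $u(-1)$ and $\xi|_{t<0}$, which gives (E2).

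On a periodic lattice, (B.5) with the discrete divergence is the Gaussian domination bound of [FSS76, Thm. 2.1]. It holds for nearest-neighbour ferromagnets with any single-site measure, and hence for any mass and field. It passes to the continuum by Fatou's lemma.

For (B.6), take $G=\nabla\Delta^{-1}(\theta^L-L^{-3}\int\theta)$, so that $\langle\phi,\operatorname{div}G\rangle_{\mathbb T^3_L}=\langle\phi,\theta\rangle-M\int\theta$. The dual Sobolev–Poincaré inequality gives $\|G\|_{L^2}\le C\|\theta^L\|_{L^{6/5}}$, where $C$ does not depend on $L$ by scaling. Apply (B.5) to multiples of $G$ and optimise in Chebyshev's inequality. ∎
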